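\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}

\title{Anomalous dissipation in Euler flows by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $\beta<1/3$ we construct a $C^\beta$ weak solution of the incompressible Euler equations on $\T^3$ under which every mean-zero $L^2$ scalar loses a definite fraction of its variance by any given positive time, uniformly in the diffusivity. This gives a short proof, and a strengthening, of the anomalous dissipation theorem of Burczak, Sz\'ekelyhidi and Wu. The velocity is a self-similar palindrome in time, made of copies of one pulse that is supplied by a known gluing theorem for Euler flows. The symmetry makes the solution operator of the scalar self-adjoint, and a pigeonhole argument then replaces iterated homogenization.
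\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a bounded divergence-free vector field on the torus $\T^3=\R^3/\Z^3$, and let $\rho_\kappa$ be the scalar that it carries in the presence of a diffusivity $\kappa>0$:
\begin{equation}\label{e:AD}
\begin{split}
\partial_t\rho_\kappa+u\cdot\nabla\rho_\kappa&=\kappa\Delta\rho_\kappa,\\
\rho_\kappa|_{t=0}&=\rho_{in}.
\end{split}
\end{equation}
The variance lost by time $T$ is
\begin{equation}\label{e:energy}
\|\rho_{in}\|_{L^2}^2-\|\rho_\kappa(T)\|_{L^2}^2=2\kappa\int_0^T\|\nabla\rho_\kappa\|_{L^2}^2\,dt.
\end{equation}
If $u$ is Lipschitz, this quantity tends to zero with $\kappa$. The Obukhov--Corrsin theory predicts that in a turbulent flow it does not, and one then speaks of \emph{anomalous dissipation}. Burczak, Sz\'ekelyhidi and Wu proved that the anomaly can be produced by a weak solution of the incompressible Euler equations
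\begin{equation}\label{e:Euler}
\begin{cases}
\partial_tu+\dv(u\otimes u)+\nabla p=0,\\
\dv u=0.
\end{cases}
\end{equation}
Given $0<\beta<1/3$ and $T_0<\infty$, their result \cite[Theorem 1.1]{BSW} provides a weak solution $u\in C^\beta(\T^3\times[0,T_0])$ such that
\begin{equation}\label{e:BSW}
\limsup_{\kappa\to0}\ \kappa\int_0^T\|\nabla\rho_\kappa\|_{L^2}^2\,dt\ge c_0\|\rho_{in}\|_{L^2}^2
\end{equation}
for all $0<T\le T_0$ and all non-zero $\rho_{in}\in H^1(\T^3)$ of zero mean. Here $c_0>0$ depends only on $\beta$, $T$ and the ratio $\ell_{in}=\|\rho_{in}\|_{L^2}/\|\nabla\rho_{in}\|_{L^2}$. We give a short proof of the following stronger statement.

\begin{theorem}\label{t:main}
Let $0<\beta<1/3$. There are a weak solution $u\in C^\beta(\T^3\times\R)$ of \eqref{e:Euler} and a constant $c>0$, depending only on $\beta$, such that for every $\rho_{in}\in L^2(\T^3)$ with zero mean and every $T>0$ the solutions of \eqref{e:AD} satisfy
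\begin{equation}\label{e:main}
\inf_{\kappa>0}\ \kappa\int_0^T\|\nabla\rho_\kappa\|_{L^2}^2\,dt\ \ge\ c\,\min\{T,1\}^{\frac{2}{1-\beta}}\,\|\rho_{in}\|_{L^2}^2.
\end{equation}
\end{theorem}

Restricting $u$ to $[0,T_0]$ gives \cite[Theorem 1.1]{BSW}. A version of \eqref{e:main} that accounts for each Fourier mode of the datum is stated in Section \ref{s:proof} as Theorem \ref{t:general}.

\subsection{Uniformity and Richardson scaling}\label{ss:uniform}
Estimate \eqref{e:main} improves on \eqref{e:BSW} in three ways. First, it holds for every diffusivity. The passage from $\limsup$ to $\inf$ is singled out in \cite[Section 1.2]{BSW26} as apparently out of reach of iterated homogenization. Secondly, the datum need only be in $L^2$, and the constant does not depend on it. Thirdly, the power of $T$ is exactly $\frac{2}{1-\beta}$, the exponent of Richardson pair dispersion for a $C^\beta$ velocity. The explicit bound on $c_0$ in \cite[Section 1.2]{BSW} has a slightly larger exponent and degenerates as $\ell_{in}\to0$, so it also follows from \eqref{e:main}.

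The paper \cite{BSW} contains in addition an h-principle with prescribed kinetic energy \cite[Theorem 3.1]{BSW}, and its dissipation takes place continuously in time. We make no claim about these two refinements. Our velocity field is a special one, and it vanishes at many times.

\subsection{Earlier work}
The first deterministic examples of anomalous dissipation are due to Drivas, Elgindi, Iyer and Jeong \cite{DEIJ}. They were sharpened by Colombo, Crippa and Sorella \cite{CCS} and by Elgindi and Liss \cite{EL}. In these examples a mixing flow concentrates at one singular time. Armstrong and Vicol \cite{AV} introduced a different mechanism, in which the eddies of each scale supply an effective diffusivity to the next larger scale. The proof in \cite{BSW} carries out this homogenization inside the convex integration scheme of \cite{Isett,BDSV}, and \cite{BSW26} develops the method further to obtain optimal regularity of the scalar. To our knowledge, \cite{BSW} has so far been the only proof for a drift that solves \eqref{e:Euler}.

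More is known if the drift need not solve an equation. Hess-Childs and Rowan \cite{HR} built a $C^\alpha$ field, for any $\alpha<1$, which in the limit $\kappa\to0$ dissipates all mean-zero data completely and uniformly; see also \cite{HR2}. Fefferman and Mayboroda \cite{FM} obtained anomalous dissipation and Richardson dispersion in a random kinematic model.

\subsubsection{The present approach}
Say that a flow \emph{dissipates scale $r$} with constant $K$ if it removes from every scalar at least $K^{-2}$ times the variance that the scalar has at length scales below $r$. Our basic flow is a \emph{pulse}. It starts from rest, turns into a steady Euler flow of period $r$, runs until particles have travelled a distance of order $\lambda r$, and returns to rest. The pulse moves a fixed fraction of the variance at scales below $\lambda r$ to scales below $r$. If it is placed between two flows that dissipate scale $r$ with constant $K$, the result therefore dissipates scale $\lambda r$ with constant $CK$, where $C$ is independent of $\lambda$.

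The factor $C$ must be recovered, since there are infinitely many scales. To do so we follow the flow by its time reversal, which again solves the Euler equations, and repeat this pair $m$ times. The solution operator of the pair is self-adjoint and nonnegative. For such an operator, a scalar that loses little variance also changes little. By the pigeonhole principle, the constant $CK$ then improves to $1+CK/\sqrt m$. As $m$ does not depend on $\lambda$, we can finally take $\lambda$ so large that all the copies fit into the time allowed by the $C^\beta$ scaling.

The argument uses no correctors, no time averaging and no higher-order energy estimates. Apart from standard linear theory it has one external input, the theorem of De Rosa and Haffter \cite{DH} that two smooth Euler flows with equal mean can be joined by a $C^\beta$ weak solution (Theorem \ref{t:gluing} below). That is a deep result, proved with the scheme of \cite{BDSV} on which \cite{BSW} is also built, but it says nothing about scalars. We use it only to switch one steady flow on and off. The scalar estimates use nothing about the two transitions except that they are bounded and divergence-free.

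Several ideas are borrowed. Passing dissipation from each scale to the next larger one is the point of view of \cite{AV,BSW}. Building a dissipator for large scales out of rescaled dissipators for smaller ones appears in \cite{HR}, which also runs a flow backwards in order to use the adjoint. The steady flow is a Mikado flow of Daneri and Sz\'ekelyhidi \cite{DS}. Composing a Markov operator with its adjoint is the multiplicative reversibilization of Fill \cite{Fill}. What we believe to be new is the pigeonhole step in Proposition \ref{p:step}, together with the observation that it allows convex integration to be used as a black box.

\subsection{Notation}
From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2(\T^3)$. We write $f=\sum_k\hat f(k)e^{ik\cdot x}$ with $k\in2\pi\Z^3$, and $P_r$ is the orthogonal projection onto the modes $|k|\le1/r$. The variance of $f$ at scales below $r$ is measured by the seminorm $[\,\cdot\,]_r$ given by
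\begin{equation}\label{e:seminorm}
[f]_r^2:=\sum_k\min\{1,r|k|\}^2\,|\hat f(k)|^2=r^2\|\nabla P_rf\|^2+\|f-P_rf\|^2.
\end{equation}
It is nondecreasing in $r$, and we often use without comment that
\begin{equation*}
[f]_r\le[g]_r+\|f-g\|,\qquad [f]_{\lambda r}\le\lambda[f]_r\quad\text{for }\lambda\ge1.
\end{equation*}
The implicit constant in $\lesssim$ depends only on $\beta$. In particular it never depends on $\lambda$ or $\kappa$.

\subsection{Paper outline}
Section \ref{s:blocks} defines the pulse and the vector field, and proves the step from one scale to the next. Theorem \ref{t:main} is deduced in Section \ref{s:proof}. Section \ref{s:energy} contains two elementary energy estimates. Two propositions are stated without proof in Section \ref{s:blocks}: the estimate for a single pulse is proved in Section \ref{s:pulse}, and the existence and regularity of the vector field in Section \ref{s:field}.

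\section{Building blocks for the proof of Theorem \ref{t:main}}\label{s:blocks}

\subsection{Solution operators and time reversal}
A \emph{drift of duration $\tau$} is a bounded divergence-free vector field $v$ on $\T^3\times[0,\tau]$. Fix $\kappa>0$. For each datum $f\in L^2$, equation \eqref{e:AD} with velocity $v$ has a unique solution $\rho\in C([0,\tau];L^2)\cap L^2(0,\tau;H^1)$. It satisfies $\partial_t\rho\in L^2(0,\tau;H^{-1})$ and \eqref{e:energy}. Thus $S_vf:=\rho(\tau)$ defines a linear contraction of $L^2$.

We write $(v_1,\dots,v_n)$ for the drift that runs $v_1,\dots,v_n$ one after another, so that $S_{(v_1,\dots,v_n)}=S_{v_n}\cdots S_{v_1}$. The \emph{time reversal} of $v$ is $v^*(x,t):=-v(x,\tau-t)$, and
\begin{equation}\label{e:adjoint}
S_{v^*}=S_v^*.
\end{equation}
Indeed, let $\rho$ and $\tilde\rho$ be solutions with drifts $v$ and $v^*$, and put $\eta(t)=\tilde\rho(\tau-t)$. Then $\partial_t\eta+v\cdot\nabla\eta=-\kappa\Delta\eta$, so $\langle\rho(t),\eta(t)\rangle$ is constant in $t$.

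For any linear contraction $S$ of $L^2$ we set
\begin{equation*}
\delta_S(f):=\big(\|f\|^2-\|Sf\|^2\big)^{1/2}.
\end{equation*}
Thus $\delta_{S_v}(f)^2$ is the variance dissipated by $v$. Dissipation is additive:
\begin{equation}\label{e:additive}
\delta_{S'S}(f)^2=\delta_S(f)^2+\delta_{S'}(Sf)^2.
\end{equation}
If $A$ is self-adjoint and $0\le A\le1$, then $(1-A)^2\le1-A\le1-A^2$. This gives
\begin{equation}\label{e:lazy}
\|f-Af\|\le\delta_A(f).
\end{equation}
The inequality $(1-A)^2\le 1-A$ with $A=S^*S$ also gives, for every contraction $S$,
\begin{equation}\label{e:return}
\|f-S^*Sf\|\le\delta_S(f).
\end{equation}

\subsection{Construction of the vector field -- Gluing}
Weak solutions of \eqref{e:Euler} are understood in the sense of distributions. Being a weak solution is a property that is local in time and passes to uniform limits. It is preserved by time reversal, and by the rescaling
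\begin{equation}\label{e:scaling}
v_{r,\sigma}(x,t):=\frac r\sigma\,v\Big(\frac xr,\frac t\sigma\Big),\qquad 1/r\in\N,\quad\sigma>0.
\end{equation}
We use the following published result.

\begin{theorem}[De Rosa--Haffter {\cite[Theorem 1.3(i)]{DH}}]\label{t:gluing}
Let $0<\beta<1/3$ and $T>0$. Let $v_1,v_2\in C^\infty(\T^3\times[0,T])$ be solutions of \eqref{e:Euler} with $\int_{\T^3}v_1\,dx=\int_{\T^3}v_2\,dx$ for all $t\in[0,T]$. Then there is a weak solution $v\in C^\beta(\T^3\times[0,T])$ of \eqref{e:Euler} with $v=v_1$ for $t\in[0,T/3]$ and $v=v_2$ for $t\in[2T/3,T]$.
\end{theorem}

\subsubsection{The pulse}\label{ss:pulse}
Fix $\psi\in C_c^\infty((-\frac14,\frac14)^2)$ with zero mean and with $\psi(y_1,y_2)=y_1$ on $[-\frac18,\frac18]^2$. Extend it $\Z^2$-periodically, and define the Mikado flow
\begin{equation}\label{e:V}
V(x):=\big(\psi(x_2,x_3-\tfrac12),\ \psi(x_3,x_1-\tfrac12),\ \psi(x_1,x_2-\tfrac12)\big).
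\end{equation}
The three components have disjoint supports, and $V_j$ does not depend on $x_j$. Hence $\dv V=0$ and $(V\cdot\nabla)V=0$, so $V$ is a smooth steady Euler flow with zero mean. It vanishes on the cube $[-\frac14,\frac14]^3$.

Theorem \ref{t:gluing} provides weak solutions $w^+,w^-\in C^\beta(\T^3\times[0,3])$ with
\begin{equation*}
w^+=0,\ \ w^-=V\quad\text{for }t\in[0,1],\qquad\qquad w^+=V,\ \ w^-=0\quad\text{for }t\in[2,3].
\end{equation*}
We fix them once and for all. For $\lambda\ge2$ the \emph{pulse} is the drift of duration $\lambda+6$ given by
\begin{equation}\label{e:pulse}
w:=\big(w^+,\ V|_{\T^3\times[0,\lambda]},\ w^-\big).
\end{equation}
It equals $V$ near the two junctions and vanishes near both ends. Extended by zero, it is therefore a weak solution in $C^\beta(\T^3\times\R)$. The next proposition describes its effect on a scalar.

\begin{proposition}\label{p:pulse}
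There is $C_*\ge1$, depending only on $\beta$, with the following property. Let $\lambda\ge2$, $1/r\in\N$ and $\sigma,\kappa>0$, and let $W$ be the solution operator of the rescaled pulse $w_{r,\sigma}$. Then for all $f\in L^2$
\begin{align}
[f]_{\lambda r}&\le C_*\big([f]_r+[Wf]_r+\delta_W(f)\big)&&\text{if }\kappa\sigma\le\lambda^{-3}r^2,\label{e:inertial}\\
[f]_{\lambda r}&\le\lambda^3\,\delta_W(f)&&\text{if }\kappa\sigma>\lambda^{-3}r^2.\label{e:viscous}
\end{align}
\end{proposition}

\subsubsection{Parameter choices}
Since $C_*$ does not depend on $\lambda$, we may choose first an integer $m$ and then an integer $\lambda$ such that
\begin{equation}\label{e:parameters}
m\ge100\,C_*^2,\qquad\lambda^{1-\beta}>4m.
\end{equation}
For integers $q\ge0$ we define
\begin{equation}\label{e:scales}
r_q:=\lambda^{-q},\qquad\tau_q:=r_q^{1-\beta},\qquad\sigma_q:=\theta\tau_q,\quad\text{where }\theta:=\frac{1-4m\lambda^{\beta-1}}{2m(\lambda+6)}>0.
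\end{equation}
The pulse of level $q$ is $w_q:=w_{r_{q+1},\sigma_q}$. It has duration $(\lambda+6)\sigma_q$, and $\theta$ is chosen so that
\begin{equation}\label{e:durations}
\tau_q=m\big(4\tau_{q+1}+2(\lambda+6)\sigma_q\big).
\end{equation}

\subsubsection{The vector field}
Our velocity is the first member of the following family.

\begin{proposition}\label{p:field}
There are continuous drifts $u_q$ of duration $\tau_q$, $q\ge0$, such that $u_q^*=u_q$ and
\begin{equation}\label{e:recursion}
u_q=\big(u_{q+1},\,w_q,\,u_{q+1},\,u_{q+1},\,w_q^*,\,u_{q+1}\big)\quad\text{repeated $m$ times}.
\end{equation}
Extended by zero, $u_0$ is a weak solution of \eqref{e:Euler} in $C^\beta(\T^3\times\R)$.
\end{proposition}

Note that these fields do not depend on $\kappa$.

\subsection{Dissipation from one scale to the next}
Fix $\kappa>0$, and put $E_q:=S_{u_q}$ and $W_q:=S_{w_q}$. By \eqref{e:adjoint} every $E_q$ is self-adjoint, and so \eqref{e:recursion} becomes
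\begin{equation}\label{e:operators}
E_q=(F_q^*F_q)^m,\qquad F_q:=E_{q+1}W_qE_{q+1}.
\end{equation}
In particular $0\le E_q\le1$ for every $q$. With $K:=1+\lambda^3$, the estimate to be propagated is
\begin{equation}\label{e:H}
[f]_{r_q}\le K\,\delta_{E_q}(f)\qquad\text{for all }f\in L^2.
\end{equation}

\begin{proposition}\label{p:step}
Let $q\ge0$.
\begin{enumerate}
\item[(a)] If $\kappa\sigma_q>\lambda^{-3}r_{q+1}^2$, then \eqref{e:H} holds at level $q$.
\item[(b)] If $\kappa\sigma_q\le\lambda^{-3}r_{q+1}^2$ and \eqref{e:H} holds at level $q+1$, then it holds at level $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We abbreviate $E=E_{q+1}$, $W=W_q$, $F=EWE$, $G=F^*F$ and $r=r_{q+1}$. Thus $E_q=G^m$ and $r_q=\lambda r$. Given $f\in L^2$, let $h=Ef$. By \eqref{e:additive} and \eqref{e:lazy},
\begin{equation}\label{e:split}
\delta_F(f)^2=\delta_E(f)^2+\delta_W(h)^2+\delta_E(Wh)^2,\qquad\|f-h\|\le\delta_E(f)\le\delta_F(f).
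\end{equation}
Moreover $\delta_F(f)\le\delta_G(f)\le\delta_{E_q}(f)$, again by \eqref{e:additive}.

\smallskip
\noindent\emph{Step 1: The diffusive range.} In case (a), \eqref{e:viscous} and \eqref{e:split} give
\begin{equation*}
[f]_{\lambda r}\le\|f-h\|+\lambda^3\delta_W(h)\le(1+\lambda^3)\,\delta_F(f)\le K\,\delta_{E_q}(f).
\end{equation*}
For the rest of the proof we are in case (b).

\smallskip
\noindent\emph{Step 2: Gaining a scale and losing a constant.} We apply \eqref{e:H} at level $q+1$ to $f$ and to $Wh$. Together with \eqref{e:split} this yields
\begin{equation*}
[h]_r\le[f]_r+\|f-h\|\le(K+1)\,\delta_F(f),\qquad[Wh]_r\le K\,\delta_F(f).
\end{equation*}
Then \eqref{e:inertial} shows that $[h]_{\lambda r}\le C_*(2K+2)\,\delta_F(f)$. Using $\|f-h\|\le\delta_F(f)$ once more, we obtain
\begin{equation}\label{e:lossy}
[f]_{\lambda r}\le5C_*K\,\delta_F(f)\le5C_*K\,\delta_G(f)\qquad\text{for all }f\in L^2.
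\end{equation}

\smallskip
\noindent\emph{Step 3: Recovering the constant.} By \eqref{e:additive} we have $\delta_{E_q}(f)^2=\sum_{j=0}^{m-1}\delta_G(G^jf)^2$. Hence there is $j\in\{0,\dots,m-1\}$ with
\begin{equation*}
\delta_G(G^jf)\le m^{-1/2}\,\delta_{E_q}(f).
\end{equation*}
The operator $G^j$ is self-adjoint and $0\le G^j\le1$, so \eqref{e:lazy} and \eqref{e:additive} give
\begin{equation*}
\|f-G^jf\|\le\delta_{G^j}(f)\le\delta_{E_q}(f).
\end{equation*}
Applying \eqref{e:lossy} to $G^jf$, we conclude that
\begin{equation*}
[f]_{\lambda r}\le\|f-G^jf\|+[G^jf]_{\lambda r}\le\Big(1+\frac{5C_*K}{\sqrt m}\Big)\delta_{E_q}(f).
\end{equation*}
By \eqref{e:parameters} the last factor in parentheses is at most $1+K/2\le K$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

The general form of our result is as follows.

\begin{theorem}\label{t:general}
Let $0<\beta<1/3$. There are a weak solution $u\in C^\beta(\T^3\times\R)$ of \eqref{e:Euler}, vanishing for $t\notin[0,1]$, and a constant $c>0$ depending only on $\beta$, such that for all $\rho_{in}\in L^2(\T^3)$, $T>0$ and $\kappa>0$
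\begin{equation}\label{e:general}
\kappa\int_0^T\|\nabla\rho_\kappa\|^2\,dt\ge c\sum_k\min\{1,r|k|\}^2\,|\hat\rho_{in}(k)|^2,\qquad r:=\min\{T,1\}^{\frac1{1-\beta}}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $r\le1$, we have $\min\{1,r|k|\}\ge r$ for all $k\in2\pi\Z^3\setminus\{0\}$. If $\rho_{in}$ has zero mean, the sum in \eqref{e:general} is therefore at least $r^2\|\rho_{in}\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:general}}
Let $u$ be the field $u_0$ of Proposition \ref{p:field}, extended by zero, and fix $\kappa>0$.

\smallskip
\noindent\emph{Step 1: All scales are dissipated.} By \eqref{e:scales}, $\sigma_q/r_{q+1}^2=\theta\lambda^2r_q^{-1-\beta}\to\infty$ as $q\to\infty$. So part (a) of Proposition \ref{p:step} gives \eqref{e:H} for all large $q$. Parts (a) and (b) together show that \eqref{e:H} at level $q+1$ always implies \eqref{e:H} at level $q$. By downward induction, \eqref{e:H} holds for every $q\ge0$.

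\smallskip
\noindent\emph{Step 2: Choice of the scale.} Choose $q\ge0$ with $r_q\le r<\lambda r_q$. Then $\tau_q\le T$. By \eqref{e:recursion} each $u_n$ begins with $u_{n+1}$, so $u=u_q$ on $[0,\tau_q]$. From \eqref{e:energy} and \eqref{e:H} we obtain
\begin{equation*}
2\kappa\int_0^T\|\nabla\rho_\kappa\|^2\,dt\ge\delta_{E_q}(\rho_{in})^2\ge K^{-2}[\rho_{in}]_{r_q}^2\ge(\lambda K)^{-2}[\rho_{in}]_r^2.
\end{equation*}
This is \eqref{e:general} with $c=\frac12(\lambda K)^{-2}$, which depends only on $\beta$. \qed

\section{Energy estimates}\label{s:energy}

In this section $v$ is any drift of duration $\tau$, and $\kappa>0$. We first compare the solution with a given smooth function.

\begin{lemma}\label{l:compare}
For every $g\in C^\infty(\T^3\times[0,\tau])$,
\begin{equation*}
\|S_vg(0)-g(\tau)\|\le\int_0^\tau\|\partial_tg+v\cdot\nabla g\|\,dt+\Big(\kappa\int_0^\tau\|\nabla g\|^2\,dt\Big)^{1/2}.
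\end{equation*}
\end{lemma}

\begin{proof}
Let $\rho$ be the solution with datum $g(0)$, and let $\mathcal L=\partial_t+v\cdot\nabla-\kappa\Delta$. Then $\rho-g=h_1+h_2$, where $h_1(0)=h_2(0)=0$ and
\begin{equation*}
\mathcal Lh_1=-(\partial_tg+v\cdot\nabla g),\qquad\mathcal Lh_2=\kappa\Delta g.
\end{equation*}
Solution operators are contractions, so by Duhamel's formula $\|h_1(\tau)\|$ is bounded by the first term. The second term bounds $\|h_2(\tau)\|$, because
\begin{equation*}
\frac12\frac{d}{dt}\|h_2\|^2=-\kappa\|\nabla h_2\|^2-\kappa\langle\nabla g,\nabla h_2\rangle\le\frac\kappa4\|\nabla g\|^2.\qedhere
\end{equation*}
\end{proof}

The next lemma says that a drift which moves particles by $O(r)$ acts only on scales below $r$. It is all that we need to know about the transitions $w^\pm$.

\begin{lemma}\label{l:short}
Suppose that $\tau\|v\|_{L^\infty}\le Lr$ and $\kappa\tau\le r^2$. Then for all $f\in L^2$
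\begin{align}
\|S_vf-f\|&\le(L+3)\,[f]_r,\label{e:before}\\
\|S_vf-f\|&\le(L+3)\,[S_vf]_r+\delta_{S_v}(f).\label{e:after}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{l:compare}, applied to the time-independent function $g=P_rf$, gives
\begin{equation*}
\|S_vg-g\|\le(L+1)\,r\|\nabla g\|\le(L+1)[f]_r.
\end{equation*}
Also $\|(S_v-1)(f-g)\|\le2\|f-g\|\le2[f]_r$, and \eqref{e:before} follows. The drift $v^*$ satisfies the same hypotheses as $v$. Applying \eqref{e:before} to $v^*$ and $S_vf$, and recalling \eqref{e:adjoint}, we find $\|S_v^*S_vf-S_vf\|\le(L+3)[S_vf]_r$. Together with \eqref{e:return} this proves \eqref{e:after}.
\end{proof}

\section{A single pulse -- Proof of Proposition \ref{p:pulse}}\label{s:pulse}

\subsection{The steady phase}
The only property of the profile $\psi$ that we use is the following bound.

\begin{lemma}\label{l:symbol}
The function $\mu(\xi):=\int_{\T^3}e^{-i\xi\cdot V(y)}\,dy$ satisfies $1-|\mu(\xi)|^2\gtrsim\min\{1,|\xi|\}^2$ for all $\xi\in\R^3$.
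\end{lemma}

\begin{proof}
We have
\begin{equation*}
1-|\mu(\xi)|^2=\int_{\T^3}\int_{\T^3}\Big(1-\cos\big(\xi\cdot V(y)-\xi\cdot V(y')\big)\Big)\,dy\,dy',
\end{equation*}
and the integrand is nonnegative. Restrict $y'$ to $[-\frac14,\frac14]^3$, where $V=0$. Restrict $y$ to the three disjoint tubes on which the argument of $\psi$ in one component of \eqref{e:V} lies in $[-\frac18,\frac18]^2$. This gives
\begin{equation*}
1-|\mu(\xi)|^2\ge\frac1{32}\sum_{j=1}^3\int_{-1/8}^{1/8}\big(1-\cos(\xi_js)\big)\,ds=\frac1{128}\sum_{j=1}^3\Big(1-\frac{\sin(\xi_j/8)}{\xi_j/8}\Big).
\end{equation*}
The right-hand side is $\gtrsim\sum_j\min\{1,\xi_j^2\}\ge\min\{1,|\xi|^2\}$.
\end{proof}

\begin{lemma}\label{l:steady}
Let $\lambda\ge2$, $1/r\in\N$ and $\kappa\sigma\le\lambda^{-3}r^2$. Let $Z$ be the solution operator of the steady drift $v(x)=\frac r\sigma V(\frac xr)$ of duration $\lambda\sigma$. Then for all $f\in L^2$
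\begin{equation*}
[f]_{\lambda r}\lesssim[f]_r+[Zf]_r.
\end{equation*}
\end{lemma}

\begin{proof}
\emph{Step 1: Removing the diffusion.} Put $g_0=P_rf$, $g(x,t)=g_0(x-tv(x))$ and $g_1=g(\cdot,\lambda\sigma)$. Since $(v\cdot\nabla)v=0$, the flow of $v$ is $x\mapsto x+tv(x)$. It preserves measure, and $\partial_tg+v\cdot\nabla g=0$. For $0\le t\le\lambda\sigma$ the chain rule gives
\begin{equation*}
\|\nabla g(t)\|\le\big(1+\lambda\|\nabla V\|_{L^\infty}\big)\|\nabla g_0\|\lesssim\lambda r^{-1}[f]_r.
\end{equation*}
By Lemma \ref{l:compare}, $\|Zg_0-g_1\|\lesssim(\kappa\sigma\lambda^3r^{-2})^{1/2}[f]_r\le[f]_r$. As $\|f-g_0\|\le[f]_r$, it follows that
\begin{equation}\label{e:inviscid}
\|Zf-g_1\|\lesssim[f]_r.
\end{equation}

\smallskip
\noindent\emph{Step 2: Transfer to small scales.} Explicitly,
\begin{equation*}
g_1(x)=\sum_{|k|\le1/r}\hat f(k)\,e^{ik\cdot x}\,e^{-i\lambda rk\cdot V(x/r)}.
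\end{equation*}
The last factor has mean $\mu(\lambda rk)$, and its other Fourier modes $k'$ lie in $\frac{2\pi}r\Z^3\setminus\{0\}$. For these $|k+k'|\ge(2\pi-1)/r>1/r$. Therefore
\begin{equation*}
P_rg_1=\sum_{|k|\le1/r}\mu(\lambda rk)\,\hat f(k)\,e^{ik\cdot x}.
\end{equation*}
Using $\|g_1\|=\|g_0\|$ and Lemma \ref{l:symbol}, we get
\begin{equation*}
[g_1]_r^2\ge\|g_1\|^2-\|P_rg_1\|^2=\sum_{|k|\le1/r}\big(1-|\mu(\lambda rk)|^2\big)|\hat f(k)|^2\gtrsim[g_0]_{\lambda r}^2.
\end{equation*}
Combined with \eqref{e:inviscid}, this gives
\begin{equation*}
[f]_{\lambda r}\le[g_0]_{\lambda r}+[f]_r\lesssim[g_1]_r+[f]_r\lesssim[Zf]_r+[f]_r.\qedhere
\end{equation*}
\end{proof}

\subsection{The whole pulse}

\begin{proof}[Proof of Proposition \ref{p:pulse}]
\emph{Case 1: $\kappa\sigma\le\lambda^{-3}r^2$.} By \eqref{e:pulse} we have $W=B^-ZB^+$, where $Z$ is as in Lemma \ref{l:steady} and $B^\pm$ is the solution operator of $w^\pm_{r,\sigma}$. The drifts $w^\pm_{r,\sigma}$ have duration $3\sigma$, and $3\kappa\sigma\le r^2$. So Lemma \ref{l:short} applies to them with $L=3\max_\pm\|w^\pm\|_{L^\infty}$, which depends only on $\beta$.

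Put $f_1=B^+f$ and $f_2=Zf_1$, so that $Wf=B^-f_2$. By \eqref{e:additive}, $\delta_{B^-}(f_2)\le\delta_W(f)$. We apply \eqref{e:before} to $B^+$ and \eqref{e:after} to $B^-$, and find
\begin{equation*}
\|f_1-f\|\lesssim[f]_r,\qquad\|Wf-f_2\|\lesssim[Wf]_r+\delta_W(f).
\end{equation*}
With Lemma \ref{l:steady} for $f_1$, these bounds give
\begin{equation*}
[f]_{\lambda r}\le[f_1]_{\lambda r}+\|f_1-f\|\lesssim[f_1]_r+[f_2]_r+[f]_r\lesssim[f]_r+[Wf]_r+\delta_W(f).
\end{equation*}
This is \eqref{e:inertial}.

\smallskip
\noindent\emph{Case 2: $\kappa\sigma>\lambda^{-3}r^2$.} The rescaled pulse vanishes for $t\in[0,\sigma]$, so during this time the scalar solves the heat equation. We have $\kappa\sigma|k|^2\ge\lambda^{-5}(\lambda r|k|)^2$, and $1-e^{-2s}\ge\frac12\min\{1,s\}$ for $s\ge0$. Hence, by \eqref{e:additive},
\begin{equation*}
\delta_W(f)^2\ge\sum_k\big(1-e^{-2\kappa\sigma|k|^2}\big)|\hat f(k)|^2\ge\tfrac12\lambda^{-5}[f]_{\lambda r}^2\ge\lambda^{-6}[f]_{\lambda r}^2.
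\end{equation*}
This is \eqref{e:viscous}.
\end{proof}

\section{Construction of the vector field -- Proof of Proposition \ref{p:field}}\label{s:field}

The parameters $m$ and $\lambda$ are now fixed. In this section $C$ denotes constants that may depend on them, but not on the indices $q$, $n$ and $N$. All drifts are extended by zero to $t\in\R$.

\smallskip
\noindent\emph{Step 1: Bounds for the pulses.} By \eqref{e:scales}, the amplitude factor of $w_n$ in \eqref{e:scaling} is $r_{n+1}/\sigma_n=(\lambda\theta)^{-1}r_n^\beta$. Its length and time scales satisfy $r_{n+1}=r_n/\lambda$ and $\sigma_n\ge\theta r_n$. Since $w\in C^\beta(\T^3\times\R)$, it follows that
\begin{equation}\label{e:pulsebounds}
\|w_n\|_{L^\infty}\le Cr_n^\beta,\qquad\|w_n\|_{C^\beta(\T^3\times\R)}\le Cr_n^\beta\big(1+\min\{r_{n+1},\sigma_n\}^{-\beta}\big)\le C.
\end{equation}
The same bounds hold for $w_n^*$. Both $w_n$ and $w_n^*$ are weak solutions of \eqref{e:Euler} which vanish near the ends of their time interval.

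\smallskip
\noindent\emph{Step 2: Finitely many levels.} For $N\ge0$ let $u_N^N$ be the zero drift of duration $\tau_N$. Define $u_q^N$ for $q=N-1,\dots,0$ by \eqref{e:recursion}, with $u_{q+1}^N$ in place of $u_{q+1}$. By \eqref{e:durations}, $u_q^N$ has duration $\tau_q$. Time reversal reverses the order of a concatenation and reverses each piece. The pattern in \eqref{e:recursion} is invariant under this operation, so $(u_q^N)^*=u_q^N$ by downward induction on $q$.

The field $u_q^N$ is a finite sum of time translates of $w_n$ and $w_n^*$, $q\le n<N$, and these have disjoint supports in time. It is therefore a weak solution of \eqref{e:Euler}. At most two of the summands contribute to any difference $u_q^N(x,t)-u_q^N(x',t')$, so \eqref{e:pulsebounds} yields
\begin{equation}\label{e:holder}
\|u_q^N\|_{C^\beta(\T^3\times\R)}\le C.
\end{equation}

\smallskip
\noindent\emph{Step 3: The limit.} The field $u_q^{N+1}$ is obtained from $u_q^N$ by replacing each copy of the zero drift $u_N^N$ by a copy of $u_N^{N+1}$. The only non-zero pieces of $u_N^{N+1}$ are translates of $w_N$ and $w_N^*$. Hence
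\begin{equation*}
\|u_q^{N+1}-u_q^N\|_{L^\infty}\le Cr_N^\beta=C\lambda^{-\beta N},
\end{equation*}
and $u_q^N$ converges uniformly as $N\to\infty$ to a field $u_q$. The symmetry $u_q^*=u_q$, the recursion \eqref{e:recursion}, the bound \eqref{e:holder} and the weak form of \eqref{e:Euler} all pass to the limit. \qed

\begin{remark}
The restriction $\beta<1/3$ was used only in Theorem \ref{t:gluing}. If the drift is not required to solve \eqref{e:Euler}, one can take for $w^\pm$ the product of $V$ with smooth cutoffs in time. The same proof then gives a divergence-free $u\in C^\beta(\T^3\times\R)$ satisfying \eqref{e:general} for every $0<\beta<1$, with no use of convex integration.
\end{remark}

\end{document}
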